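\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{term}[subsection]{Terminology}

\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathbb N}
\newcommand{\SSets}{\mathcal{SS}ets}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\ob}{\operatorname{ob}}

\begin{document}

\title{Labelled intervals and the Reedy structure on $\Theta\mathcal C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reedy category, $\Theta$-construction, interval duality}
\subjclass[2010]{Primary 55U35; Secondary 55U10, 18G55}

\begin{abstract}
We give a short proof of the theorem of Bergner and Rezk that $\Theta\C$ is a multi-Reedy category whenever $\C$ is. When ordinals are replaced by intervals, a multimorphism of $\Theta\C$ becomes one function between finite sets, with a multimorphism of $\C$ on each fiber, and we factor it by taking its image. The same description shows quickly that the categories $\Theta_k$ are elegant, so that their Reedy and injective model structures agree.
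\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give short, self-contained proofs of the following results of Bergner and Rezk \cite{br}, the first of which is their main theorem.
\begin{enumerate}
\item If $\C$ is a multi-Reedy category, then so is $\Theta\C$; in particular, $\Theta\C$ is a Reedy category (Proposition \ref{main}).
\item For simplicial presheaves on an elegant Reedy category, the Reedy model structure is the injective one (Proposition \ref{model}).
\item Each $\Theta_k$ is an elegant Reedy category. Its inverse and direct maps are those which induce, respectively, epimorphisms and monomorphisms of presheaves (Corollary \ref{thetak}).
\end{enumerate}

The proof of (1) in \cite{br} takes as input a multi-Reedy structure on $\Delta$, given by the non-degenerate simplices of products of simplices, and combines it with the structure on $\C$, one axiom at a time. We read the maps of $\Delta$ backwards, as maps of intervals. A family of maps out of one object then becomes a single function into one finite set. Its factorization is found by taking the image of this function and applying the hypothesis on $\C$ to each fiber, and the degree estimates become comparisons of two sums, term by term. No multi-Reedy structure on $\Delta$ is needed; it comes out as the case where $\C$ is a point. In the same picture, sections of inverse maps are retractions onto subsets of an interval. For (3) we need only the retraction which rounds down, where \cite{br} computes all sections. For (2) we argue directly from the definition of elegance, without strong pushouts or the splitting of idempotents.

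That $\Theta_k$ is a Reedy category is due to Berger \cite[2.4]{berger02}, who also proved a preservation theorem for wreath products of flat pregeometric Reedy categories \cite[3.14]{berger07}. The dual description which we use is not new. The duality between ordinals and intervals underlies Joyal's definition of $\Theta_k$ \cite{joyal}, and it is extended to trees and wreath products by Berger \cite{berger07}, Oury \cite{oury}, and Cecil and Cooper \cite{cc}. Our contribution is its use to shorten the proofs of (1) and (3). The arguments of Section \ref{sec:elegant} are of a standard kind (compare \cite[\S 3]{br} and \cite{nlab}), and Lemma \ref{ez} is classical.

The abstract of \cite{br} announces that $\Theta\C$ is Reedy for every Reedy category $\C$, while the theorem proved there assumes that $\C$ is multi-Reedy. In Section \ref{sec:example} we show that the former statement is false without an additional hypothesis.

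\begin{term}
All categories used as indexing categories are small. As in \cite{br}, a \emph{multimorphism} $c\to(d_j)_{j\in J}$ in $\C$ is a finite, possibly empty, family of maps $f_j\colon c\to d_j$. Its composite with multimorphisms $(g_{jk})_k$, one out of each $d_j$, is the family $(g_{jk}f_j)_{j,k}$. We write $\Psh(\C)$ for the category of presheaves of sets, $\Psh(\C,\mathcal M)$ for that of presheaves with values in $\mathcal M$, and $F$ for the Yoneda functor.
\end{term}

\section{Multi-Reedy categories and labelled intervals}

\subsection{Multi-Reedy categories}

We begin with the definition from \cite{br}.

\begin{definition}
A \emph{multi-Reedy structure} on $\C$ consists of a class of morphisms $\C^-$, a class of multimorphisms $\C^+(*)$ invariant under reindexing, and a function $\deg\colon\ob(\C)\to\N$, subject to three axioms.
\begin{enumerate}
\item[(M1)] Both classes contain the identities and are closed under composition.
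\item[(M2)] Each multimorphism is uniquely of the form $h\sigma$, with $\sigma$ in $\C^-$ and $h$ in $\C^+(*)$.
\item[(M3)] We have $\deg(c)\geq\deg(d)$ for $c\to d$ in $\C^-$, and $\deg(c)\leq\sum_j\deg(d_j)$ for $c\to(d_j)$ in $\C^+(*)$. For a morphism $c\to d$ in either class, equality holds only if it is an identity.
\end{enumerate}
\end{definition}

The same axioms, with morphisms in place of multimorphisms throughout, define a \emph{Reedy category} $(\C,\C^-,\C^+,\deg)$. Thus a multi-Reedy category is Reedy, with $\C^+$ the class of one-term families in $\C^+(*)$.

\subsection{The $\Theta$ construction in terms of intervals}

An object of $\Theta\C$ is a list $\theta=[m](c_1,\dots,c_m)$ of $m\geq0$ objects of $\C$. A morphism from $\theta$ to $\theta'=[n](d_1,\dots,d_n)$ consists of a map $\alpha\colon[m]\to[n]$ in $\Delta$ and a map $c_i\to d_j$ in $\C$ whenever $\alpha(i-1)<j\leq\alpha(i)$. Composition is inherited from $\Delta$ and $\C$. We let $\Theta_0$ be the terminal category and put $\Theta_{k+1}=\Theta(\Theta_k)$.

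Set $I(\theta)=\{0,1,\dots,m+1\}$. We call $0$ and $m+1$ its \emph{ends}, and we regard each \emph{inner} point $i=1,\dots,m$ as labelled by $c_i$. An \emph{interval map} is an order-preserving map which preserves the least and greatest elements. The rule
\[ \alpha(v)<j \iff v<\varphi(j) \qquad (0\leq v\leq m,\ 0\leq j\leq n+1) \]
is a bijection between maps $\alpha\colon[m]\to[n]$ and interval maps $\varphi\colon I(\theta')\to I(\theta)$. Explicitly, $\varphi(j)$ is the number of $v$ with $\alpha(v)<j$, and $\alpha(v)$ is the largest $j$ with $\varphi(j)\leq v$. The rule shows that this bijection reverses composition, and that for inner $i$,
\[ \varphi(j)=i \iff \alpha(i-1)<j\leq\alpha(i). \]

Consequently, a multimorphism $f\colon\theta\to(\theta_s)$ in $\Theta\C$ is the same as the following data.
\begin{itemize}
\item A function $\varphi$ from $J=\coprod_s I(\theta_s)$ to $I(\theta)$ which is an interval map on each summand.
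\item A map $f_j\colon c_{\varphi(j)}\to d_j$ for each $j\in J$ such that $\varphi(j)$ is inner. Such a point $j$ is itself inner, and $d_j$ denotes its label.
\end{itemize}
We write $f=(\varphi,f_j)$. The \emph{fiber} of $f$ over an inner point $i$ is the multimorphism
\[ f^i=(f_j\colon c_i\to d_j)_{j\in\varphi^{-1}(i)} \]
of $\C$. Given a further multimorphism out of each $\theta_s$, write $g=(\psi,g_k)$ for the disjoint union of their data, so that $\psi$ takes values in $J$. The composite is $gf=(\varphi\psi,\,g_kf_{\psi(k)})$. In other words, \emph{the fibers of a composite are composites of fibers}:
\begin{equation}\label{fiber}
(gf)^i=(g^j)_{j\in\varphi^{-1}(i)}\circ f^i.
\end{equation}

\subsection{The multi-Reedy structure on $\Theta\C$}

Suppose that $\C$ is multi-Reedy, and put $w(c)=1+\deg(c)$.
\begin{itemize}
\item A morphism $(\varphi,f_j)$ is in $(\Theta\C)^-$ if $\varphi$ is injective and each $f_j$ is in $\C^-$.
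\item A multimorphism $f$ is in $(\Theta\C)^+(*)$ if each fiber $f^i$ is non-empty and is in $\C^+(*)$.
\item The degree of $[m](c_1,\dots,c_m)$ is $\sum_i w(c_i)$.
\end{itemize}
Note that an injective interval map sends inner points to inner points.

\begin{rem}
This is exactly the structure defined in \cite[2.10]{br}. Indeed, $\varphi(j+1)-\varphi(j)$ is the cardinality of $\alpha^{-1}(j)$, so $\varphi$ is injective if and only if $\alpha$ is surjective. The fiber over $i$ is empty if and only if $\alpha_s(i-1)=\alpha_s(i)$ for all $s$, so all fibers are non-empty if and only if the maps $\alpha_s$ are jointly injective.
\end{rem}

\begin{prop}\label{main}
For every multi-Reedy category $\C$, the above data make $\Theta\C$ a multi-Reedy category, and hence a Reedy category.
\end{prop}

\begin{proof}
Identities belong to both classes. Closure under composition follows from \eqref{fiber} and (M1) for $\C$, since injections compose, and so do non-empty families. This gives (M1).

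For (M2), let $f=(\varphi,f_j)\colon\theta\to(\theta_s)$. We seek factorizations $f=h\sigma$ with $\sigma=(\iota,\sigma_k)\colon\theta\to\eta$ in $(\Theta\C)^-$ and $h=(\psi,h_j)$ in $(\Theta\C)^+(*)$. On underlying functions we need $\varphi=\iota\psi$, where $\iota$ is injective and $\psi$ hits every inner point. There is exactly one solution: $\iota$ enumerates, in increasing order, the union of $\varphi(J)$ with the two ends of $I(\theta)$, and $\psi=\iota^{-1}\varphi$. By \eqref{fiber}, what remains of the equation $f=h\sigma$ is that
\[ f^{\iota(k)}=h^k\sigma_k \]
for each inner point $k$ of $I(\eta)$. By (M2) for $\C$, there is exactly one choice of the label of $k$, of $\sigma_k$ in $\C^-$, and of $h^k$ in $\C^+(*)$ for which this holds.

For (M3), let the indices $i$ and $j$ run over inner points. If $(\varphi,f_j)\colon\theta\to\theta'$ is in $(\Theta\C)^-$, then
\[ \deg(\theta')=\sum_j w(d_j)\leq\sum_j w(c_{\varphi(j)})\leq\sum_i w(c_i)=\deg(\theta). \]
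If $(\varphi,f_j)\colon\theta\to(\theta_s)$ is in $(\Theta\C)^+(*)$, then
\[ \deg(\theta)=\sum_i w(c_i)\leq\sum_i\sum_{j\in\varphi^{-1}(i)}w(d_j)\leq\sum_j w(d_j)=\sum_s\deg(\theta_s). \]
In both lines the first inequality holds term by term, by (M3) for $\C$ and, in the second line, because $\varphi^{-1}(i)$ is non-empty. In both lines the second inequality adds omitted terms, which are positive. For a morphism, equality in either line therefore forces $\varphi$ to be a bijection and every $f_j$ to preserve degree. Then $\varphi$ and all the $f_j$ are identities.
\end{proof}

\subsection{Monomorphic families}

A multimorphism $(g_j\colon c\to d_j)$ is \emph{jointly monic} if the induced map $Fc\to\prod_jFd_j$ is a monomorphism.

\begin{prop}\label{monic}
If all multimorphisms in $\C^+(*)$ are jointly monic, then so are all those in $(\Theta\C)^+(*)$.
\end{prop}

\begin{proof}
Suppose that $gf=gf'$, where $g=(\psi,g_k)$ is in $(\Theta\C)^+(*)$, and $f=(\varphi,f_j)$ and $f'=(\varphi',f'_j)$ are parallel morphisms. Since $\varphi\psi=\varphi'\psi$ and $\psi$ hits every inner point, we have $\varphi=\varphi'$. Whenever $\varphi(j)$ is inner, we then have $g^jf_j=g^jf'_j$, and so $f_j=f'_j$.
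\end{proof}

\section{Elegance and the injective model structure}\label{sec:elegant}

\subsection{Non-degenerate points}

Let $X$ be a presheaf of sets on a Reedy category $\C$. We write $y\alpha$ for $(X\alpha)(y)$. A point of $X(c)$ is \emph{degenerate} if it equals $y\sigma$ for some $y$ and some non-identity $\sigma$ in $\C^-$. This splits $X(c)$ into a degenerate part $X_\dg(c)$ and a non-degenerate part $X_\nd(c)$. By induction on degree, every point can be written as $y\sigma$ with $y$ non-degenerate and $\sigma$ in $\C^-$.

\begin{definition}
The Reedy category $\C$ is \emph{elegant} if this pair $(y,\sigma)$ is unique, for every point of every presheaf.
\end{definition}

\subsection{Latching maps}

The \emph{latching object} $L_cX$ is the colimit of the sets $X(d)$ over the non-identity maps $\sigma\colon c\to d$ in $\C^-$. Its elements are classes $[y,\sigma]$, subject to the relations $[y\tau,\sigma]=[y,\tau\sigma]$ for $\tau$ in $\C^-$. It maps to $X(c)$ by $[y,\sigma]\mapsto y\sigma$.

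\begin{lemma}\label{latch}
For a map $f\colon X\to Y$ of presheaves of sets on an elegant Reedy category, the following are equivalent.
\begin{enumerate}
\item[(a)] The map $f$ is a monomorphism.
\item[(b)] For all $c$, the map $f$ sends $X_\nd(c)$ injectively into $Y_\nd(c)$.
\item[(c)] For all $c$, the relative latching map $X(c)\amalg_{L_cX}L_cY\to Y(c)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Each class in $L_cX$ has a representative $[y,\sigma]$ with $y$ non-degenerate, and elegance says that this representative is determined by $y\sigma$. Hence $L_cX\cong X_\dg(c)$, and likewise for $Y$. The map in (c) is therefore $X_\nd(c)\amalg Y_\dg(c)\to Y(c)$, so (b) and (c) are equivalent.

Assume (b). If $y$ is non-degenerate and $\sigma$ is in $\C^-$, then $f(y\sigma)=f(y)\sigma$ determines $\sigma$ and $f(y)$ by elegance, and hence determines $y$. This gives (a).

Assume (a), and regard $X$ as a subpresheaf of $Y$. Write $x\in X_\nd(c)$ as $y\sigma$, with $y$ non-degenerate in $Y$ and $\sigma$ in $\C^-$. The two copies $y_1,y_2$ of $y$ in $Y\amalg_XY$ are non-degenerate, because the fold map sends them to $y$. They satisfy $y_1\sigma=y_2\sigma$, so they are equal by elegance. Thus $y$ lies in $X$, and so $\sigma$ is an identity. This gives (b).
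\end{proof}

For any model category $\mathcal M$, there is a Reedy model structure on $\Psh(\C,\mathcal M)$. Its weak equivalences are the objectwise ones, and its cofibrations are the maps whose relative latching maps are all cofibrations \cite[15.3.4]{hirsch}. In the injective structure, both classes are defined objectwise.

\begin{prop}\label{model}
Suppose that $\C$ is elegant, and give $\mathcal M=\Psh(\mathcal D,\SSets)$ its injective model structure, for any small category $\mathcal D$. Then the Reedy model structure on $\Psh(\C,\mathcal M)$ is the injective one.
\end{prop}

\begin{proof}
The weak equivalences agree by definition. The cofibrations of $\mathcal M$ are the monomorphisms, and both monomorphisms and colimits in $\mathcal M$ are computed in sets, at each object of $\mathcal D\times\Delta$. So the cofibrations agree by Lemma \ref{latch}.
\end{proof}

\section{Sections of inverse maps}

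\subsection{The Eilenberg--Zilber argument}

A Reedy category is called \emph{EZ-Reedy} \cite[4.1]{br} if every map in $\C^-$ has a section, and any two parallel maps in $\C^-$ with the same sections are equal. The next lemma goes back to Eilenberg and Zilber; see \cite[\S II.3]{gz}, \cite[\S 8.1]{cisinski} and \cite[4.2]{br}.

\begin{lemma}\label{ez}
Every EZ-Reedy category is elegant.
\end{lemma}

\begin{proof}
Suppose that $y\sigma=y'\sigma'$, with $y\in X(d)$ and $y'\in X(d')$ non-degenerate and $\sigma,\sigma'$ in $\C^-$. For any section $\delta$ of $\sigma$ we have $y=y'(\sigma'\delta)$. As $y$ is non-degenerate, the $\C^-$-factor of $\sigma'\delta$ is an identity. So $\sigma'\delta\colon d\to d'$ is in $\C^+$, and $\deg(d)\leq\deg(d')$. By symmetry the degrees are equal, and hence $\sigma'\delta$ is an identity. Thus $y=y'$, and every section of $\sigma$ is a section of $\sigma'$. By symmetry again, $\sigma=\sigma'$.
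\end{proof}

We also record a standard fact.

\begin{lemma}\label{split}
In any Reedy category, split epimorphisms lie in $\C^-$, and isomorphisms are identities.
\end{lemma}

\begin{proof}
If $\sigma\delta=1$, take Reedy factorizations $\sigma=\sigma^+\sigma^-$ and $\sigma^-\delta=\tau^+\tau^-$. Uniqueness, applied to $1=(\sigma^+\tau^+)\tau^-$, gives $\sigma^+\tau^+=1$. Then $\sigma^+=1$ by degrees. An isomorphism and its inverse therefore both lie in $\C^-$, so they preserve degree and are identities.
\end{proof}

\subsection{Rounding down in $\Theta\C$}

Every hom-set of $\Theta\C$ is non-empty, since there are maps $\theta\to[0]\to\theta'$. Hence the following result can be iterated.

\begin{prop}\label{round}
Let $\C$ be a multi-Reedy category which is EZ-Reedy and has no empty hom-sets. Then $\Theta\C$ is EZ-Reedy.
\end{prop}

\begin{proof}
Let $\sigma=(\varphi,\sigma_j)\colon\theta\to\theta'$ be in $(\Theta\C)^-$, and choose any sections $t_j$ of the maps $\sigma_j$. Since $\varphi$ is injective,
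\[ \rho(i)=\max\{\,j\mid\varphi(j)\leq i\,\} \]
defines an interval map $I(\theta)\to I(\theta')$ with $\rho\varphi=1$. For each $i$ with $\rho(i)$ inner, let $\delta_i\colon d_{\rho(i)}\to c_i$ be $t_j$ if $i=\varphi(j)$, and be arbitrary if $i$ is not in the image of $\varphi$. Then $\delta=(\rho,\delta_i)$ is a section of $\sigma$.

Suppose that $\sigma'=(\varphi',\sigma'_j)\colon\theta\to\theta'$ is in $(\Theta\C)^-$ and has the same sections as $\sigma$. From $\sigma'\delta=1$ we get $\rho\varphi'(j)=j$, and so $\varphi(j)\leq\varphi'(j)$ for all $j$. By symmetry, $\varphi=\varphi'$. The equation $\sigma'\delta=1$ now gives $\sigma'_jt_j=1$. As $t_j$ was arbitrary, every section of $\sigma_j$ is a section of $\sigma'_j$, and the converse holds by symmetry. Therefore $\sigma_j=\sigma'_j$ for all $j$, and $\sigma=\sigma'$.
\end{proof}

\begin{cor}\label{thetak}
For each $k\geq0$, the category $\Theta_k$ is multi-Reedy, EZ-Reedy and elegant. A map $\alpha$ lies in $\Theta_k^-$ if and only if $F\alpha$ is an epimorphism, and in $\Theta_k^+$ if and only if $F\alpha$ is a monomorphism. The Reedy and injective model structures on $\Psh(\Theta_k,\SSets)$ are equal.
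\end{cor}

\begin{proof}
The terminal category is multi-Reedy, with its object in degree $0$ and every multimorphism in $\Theta_0^+(*)$. It satisfies the hypotheses of Propositions \ref{monic} and \ref{round}. By induction, using these and Proposition \ref{main}, each $\Theta_k$ is multi-Reedy and EZ-Reedy, and the maps in $\Theta_k^+$ are monic. Lemma \ref{ez} gives elegance, and Proposition \ref{model} gives the last statement.

The map $F\alpha$ is an epimorphism exactly when $\alpha$ has a section. By Lemma \ref{split} and the EZ-Reedy property, this means that $\alpha$ is in $\Theta_k^-$. The map $F\alpha$ is a monomorphism exactly when $\alpha$ is. If $\alpha=\alpha^+\alpha^-$ is monic, then $\alpha^-$ is a monic split epimorphism, hence an isomorphism, hence an identity. So $\alpha$ is in $\Theta_k^+$.
\end{proof}

\section{Reedy categories which are not multi-Reedy}\label{sec:example}

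We close with a finite Reedy category $\C$ for which $\Theta\C$ admits no Reedy structure at all. Nothing above depends on this section.

\begin{example}
Let $\C$ have objects $c,e,d_1,d_2$, of degrees $2,1,0,0$. Its non-identity morphisms are a map $s\colon e\to c$, two retractions $p,q\colon c\to e$ of $s$, the idempotents $sp$ and $sq$, and one map from each of $c,e$ to each of $d_1,d_2$. It is a Reedy category: besides the identities, $\C^+$ contains only $s$, and $\C^-$ contains $p$, $q$, and the maps to $d_1$ and $d_2$.

Suppose that $\Theta\C$ has some Reedy structure. Let
\[ g\colon[1](e)\to[n](d_1,d_2,d_1,d_2,\dots) \]
be the morphism in which all $n$ inner points of the target lie over the inner point of the source. Let $g=g^+g^-$ be its Reedy factorization, through an object $\eta$. The maps $P,Q\colon[1](c)\to[1](e)$ induced by $p$ and $q$ have sections, so they are inverse maps by Lemma \ref{split}. Since $gP=gQ$, uniqueness of factorizations gives $g^-P=g^-Q$.

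Every component $t\colon e\to x$ of $g^-$ thus satisfies $tp=tq$, which forces $x$ to be $d_1$ or $d_2$. There are no maps between $d_1$ and $d_2$. Hence the interval map of $g^+$ sends each of the $n$ inner points to an inner point of $I(\eta)$ with the same label. The labels alternate, so $I(\eta)$ has at least $n$ inner points.

For $m\geq1$, the map $[m](x_1,\dots,x_m)\to[m-1](x_1,\dots,x_{m-1})$ which collapses the last edge has a section, so it strictly lowers degree. Therefore $n\leq\deg(\eta)\leq\deg([1](e))$ for every $n$, which is impossible.
\end{example}

\end{document}
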